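\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\con}[1]{\Big\langle #1\Big\rangle}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}

\title[A Converse to Costello's Theorem]{Higher Genus from Genus Zero:\\ A Converse to Costello's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

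\begin{document}

\begin{abstract}
We prove a converse to the theorems of Costello and Chou--Herr--Lee. Every multiplicative genus zero field theory on the symmetric powers that is compatible with composition of covers comes from a unique field theory in all genera. This holds in cohomology, in Chow groups and in permutation-equivariant $K$-theory, without semisimplicity.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The Gromov--Witten classes of a smooth complex projective variety $X$,
\[
\Omega_{g,n}\in H^*(\Mb_{g,n})\otimes (V^*)^{\otimes n},\qquad V=H^*(X),
\]
form a cohomological field theory (CohFT) \cite{KM}. Virtual structure sheaves give a counterpart in $K$-theory \cite{Lee,Giv}. A map from a genus zero orbifold curve $P$ to the symmetric product $[X^d/S_d]$ amounts to a degree $d$ cover $f:C\to P$ with a map $C\to X$. Costello \cite{Cos} used this to compute genus $g$ invariants of $X$ from genus zero invariants of $[X^{g+1}/S_{g+1}]$. Chou, Herr and Lee \cite{CHL}, who trace the idea also to Kontsevich, did the same in quantum $K$-theory.

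These theorems begin with a theory already known to exist in every genus. We begin with genus zero alone. Any field theory $\Omega$ gives classes on the spaces of admissible covers of genus zero curves, by pulling back along the source:
\begin{equation}\label{e:sym}
\omega(f:C\to P)=\Omega(C).
\end{equation}
These classes are multiplicative in $C$, and they satisfy the splitting, unit and metric axioms on $P$. They also do not change when $f$ is followed by a cover of one rational curve by another. We call any system of classes with these properties a \emph{symmetric theory} (Definition~\ref{d:sym}).

\begin{theorem}[Theorem~\ref{t:main}]
Formula \eqref{e:sym} is a bijection from field theories in all genera to symmetric theories in genus zero. This holds in rational cohomology, in rational Chow groups, and in permutation-equivariant $K$-theory with complex coefficients, as formulated by traces in \S\ref{ss:K}.
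\end{theorem}

The substance is surjectivity. No axiom compares two unrelated maps $C\to\PP^1$, and no axiom mentions $\Mb_{g,n}$ for $g>0$. We show that $\omega(f)$ is nevertheless independent of $f$.

Costello observed that the genus zero axioms for symmetric products put implicit constraints on higher genus invariants \cite[\S1]{Cos}. For the axioms above, the constraints are exactly the CohFT axioms in all genera. In particular they contain every tautological equation (Corollary~\ref{c:univ}), and a genus zero CohFT extends to all genera if and only if it extends to a symmetric theory.

In $K$-theory the genus zero side needs no permutation of the marked points of $P$. The deck transformations of covers, which belong to the stack $[X^d/S_d]$ itself, produce the whole permutation-equivariant theory in higher genus.

The composition axiom cannot be restricted to rational $C$. Section~\ref{s:ex} gives a counterexample in genus two, built from the second Chern class of the target line. This Chern class is the only obstruction in the lowest genus where descent fails (Remark~\ref{r:obs}).

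Our genus zero classes live on spaces of covers, as in the equivariant CohFTs of Jarvis--Kaufmann--Kimura \cite{JKK}. They carry more information than their pushforwards to $\Mb_{0,b}$. We do not prove a converse starting from the Frobenius manifolds of the symmetric products alone.

Besides \cite{Cos,CHL,JKK}, the closest work is the construction of symmetric powers of Frobenius algebras by Lehn--Sorger \cite{LS}, and Kaufmann's uniqueness theorem for them \cite{Kau}. These concern classes of degree zero. Nesterov's wall-crossing \cite{Nes} gives another comparison for geometric targets. Teleman \cite{Tel} recovers higher genus from the genus zero theory of $V$ itself when it is semisimple and homogeneous. A similar passage from genus zero to higher genus is known for Grothendieck--Teichm\"uller actions \cite{Bog,LNS}.

The proof descends $\omega$, by induction on the genus, to a Grassmannian of pencils with base points. Comparing the pencils $\langle s^2,st\rangle$ and $\langle s^2,t^2\rangle$ then shows that it is constant along the Grassmannian. The idea that allowing base points makes a space of maps homologically trivial comes from Gaitsgory's theorem on rational maps \cite{Gai}, although we do not use that theorem.

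Varieties are irreducible and defined over $\CC$. A \emph{field} is an algebraically closed extension of $\CC$ of finite transcendence degree. Tensor products follow the Koszul sign rule.

\section{Higher genus and genus zero theories}

\subsection{Classes over fields}

Let $A(-)$ be either $\CH^*(-)_\QQ$ or $H^*(-,\QQ)$. Pullback along a surjection of smooth projective varieties is injective on $A$. For a field $K$, put
\[
A(K)=\varinjlim_{(B,b)}A(B),
\]
where $B$ is a smooth projective variety and $b\in B(K)$. Write $b^*:A(B)\to A(K)$ for the canonical map. By resolution of singularities, the pairs with $b$ dominant are cofinal, and for these $b^*$ is injective.

We need a standard form of proper descent; compare \cite{Kim}.

\begin{lemma}\label{l:descent}
Let $Q$ be a connected smooth proper Deligne--Mumford stack with projective coarse space. Let $\pi:Z\to Q$ be a generically finite surjection from a smooth projective variety, and let $y\in A(Z)$. Suppose that $z^*y=z'^*y$ whenever two points $z,z'\in Z(K)$ have isomorphic images in $Q$. Then $y=\pi^*x$ for a unique $x\in A(Q)$.
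\end{lemma}

\begin{proof}
Let $\gamma$ be the refined pullback of $[Z\times Z]$ by the diagonal of $Q$ \cite{Ful,Vis}. It is a cycle class on $Z\times_QZ$, and
\[
\pi^*\pi_*y=p_{2*}(p_1^*y\cap\gamma).
\]
By hypothesis, $p_1^*y=p_2^*y$ on a resolution of any subvariety of $Z\times_QZ$. The right side is therefore $y\cdot p_{2*}\gamma=y\cdot\pi^*\pi_*1=(\deg\pi)y$. Take $x=\pi_*y/\deg\pi$. Uniqueness follows from $\pi_*\pi^*=\deg\pi$.
\end{proof}

\subsection{Curves with an automorphism}

A \emph{curve} is a triple $(C,D,\sigma)$, usually written $C$. Here $C$ is a projective nodal curve over a field, possibly disconnected, $D$ is a finite set of smooth marked points, and $\sigma$ is an automorphism of finite order preserving $D$. It is \emph{stable} if each connected component is stable as a marked curve.

We treat two cases at once. In the \emph{plain case} only $\sigma=\mathrm{id}$ is allowed, so every orbit below has length one. In the \emph{equivariant case} all $\sigma$ are allowed.

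Fix a commutative $\QQ$-algebra $\Lambda$. For each orbit length $r$, fix a finite free $\mathbb Z/2$-graded $\Lambda$-module $V_r$, an even supersymmetric perfect pairing $\eta_r$, and an even vector $\one\in V_r$. Set
\[
V(D)=\bigotimes_{o\in D/\sigma}V_{|o|}.
\]
We write $a(-,\one)$ for the result of inserting $\one$ into a multilinear form $a$ at each orbit being forgotten.

A \emph{vertex} is a smooth curve $C$ with $C/\sigma$ connected. Its \emph{quotient genus} is the genus of $C/\sigma$. The normalization of any curve $C$, marked by the preimages of $D$ and of the nodes, is a disjoint union of vertices $(C_v,D_v,\sigma)$.

The branches along an orbit of $r$ nodes form either two orbits of length $r$ or one of length $2r$. In the second case we call the nodes \emph{flipped}. Suppose $C$ has no flipped nodes. Given $a_v\in A(K)\otimes V(D_v)^*$, let
\[
\con{\bigotimes_v a_v}\in A(K)\otimes V(D)^*
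\]
be the contraction with $\eta_r^{-1}$ at each orbit of $r$ nodes.

For a root of unity $\zeta$ of order $m$, the \emph{cylinder} $Z_{r,\zeta}$ consists of $r$ copies of $\PP^1$, permuted cyclically by $\sigma$, with $\sigma^r(z)=\zeta z$. Each copy is marked at $0$, $\infty$ and the $m$th roots of unity. These points form three orbits, of lengths $r$, $r$ and $rm$.

\subsection{Field theories}

A \emph{class on stable curves} assigns to each stable curve $C$ over each field $K$ an even element $\Omega(C)\in A(K)\otimes V(D)^*$. It must be invariant under isomorphisms and satisfy the following condition. For each family over a smooth projective variety $B$, with marked points given by sections, there is $\Omega_B\in A(B)\otimes V(D)^*$ such that
\begin{equation}\label{e:family}
b^*\Omega_B=\Omega(C_b)\qquad\text{for all $K$ and all }b\in B(K).
\end{equation}

\begin{definition}
A \emph{field theory} is a class $\Omega$ on stable curves satisfying:
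\begin{itemize}
\item[(F1)] If $C$ has no flipped nodes, then $\Omega(C)=\langle\bigotimes_v\Omega(C_v)\rangle$.
\item[(F2)] If forgetting some marked orbits of $C'$ and stabilizing gives $C$, then $\Omega(C')(-,\one)=\Omega(C)$.
\item[(F3)] $\Omega(Z_{r,\zeta})(v,w,\one)=\eta_r(v,w)$.
\end{itemize}
\end{definition}

Whenever we stabilize, every connected component is assumed to remain in the stable range. By Lemma~\ref{l:descent}, a class in the plain case is a system of $S_n$-invariant classes on the stacks $\Mb_{g,n}$ and their products. Thus a plain field theory is a CohFT with unit, valued in cohomology or in Chow groups.

\subsection{Permutation-equivariant \texorpdfstring{$K$}{K}-theory}\label{ss:K}

Let $M$ be a smooth proper Deligne--Mumford stack with projective coarse space, and let $IM$ be its inertia stack. Taking traces gives a ring isomorphism
\[
K^\circ(M)\otimes\CC\xrightarrow{\ \sim\ }\CH^*(IM)\otimes\CC,\qquad
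E\longmapsto\sum_\zeta\zeta\,\mathrm{ch}(E_\zeta),
\]
which commutes with pullback \cite{Toe,Edi}. Here $E_\zeta$ is the $\zeta$-eigenbundle of the universal automorphism.

The inertia stack of $[\Mb_{g,n}/S_n]$ parametrizes connected stable triples $(C,D,\sigma)$. Take $A=\CH^*_\QQ$ and $V_r=\Lambda=\CC$. By Lemma~\ref{l:descent}, an equivariant class on these triples is the same thing as an element of $K^\circ([\Mb_{g,n}/S_n])\otimes\CC$. Accordingly, by a \emph{field theory in permutation-equivariant $K$-theory} we mean an equivariant field theory over a $\CC$-algebra $\Lambda$.

The axioms are modelled on the traces of the splitting and unit axioms of quantum $K$-theory \cite{Lee,Giv}. There $V_r$ is the space of insertions along an $r$-cycle, and $\eta_r$ is the $r$th Adams transform of the quantum metric. We need no relation between different $V_r$, and we use no property of virtual structure sheaves.

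\subsection{Symmetric products}

A \emph{cover} is an admissible cover $f:C\to P$ \cite{HM,ACV} of a connected stable marked curve of genus zero, together with an automorphism $\sigma$ of $C$ such that $f\sigma=f$. Any ramification is allowed over the marked points, and all their preimages are marked. The source $C$ is then stable. It has no flipped nodes, because the two branches at a node map to different components of $P$. Each vertex of $C$ is a cover $f_v:C_v\to P_v$ of a component of $P$ marked by its special points.

A \emph{class on covers} is defined just as a class on stable curves, using families of covers in \eqref{e:family}.

\begin{definition}\label{d:sym}
A \emph{symmetric theory} is a class $\omega$ on covers satisfying:
\begin{itemize}
\item[(S1)] $\omega(f)=\langle\bigotimes_v\omega(f_v)\rangle$.
\item[(S2)] If $P$ is smooth and $f^+$ is obtained by marking one more point of $P$ and its fiber, then $\omega(f^+)(-,\one)=\omega(f)$.
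\item[(S3)] The cover $z^m:Z_{r,\zeta}\to(\PP^1;0,\infty,1)$ satisfies $\omega(v,w,\one)=\eta_r(v,w)$.
\item[(S4)] If $f:C\to P'$ and $h:P'\to P$ are covers, with $P'$ and $P$ smooth and the automorphism of $h$ trivial, then $\omega(h\circ f)=\omega(f)$.
\end{itemize}
\end{definition}

In the plain case, the covers of degree $d$ give the theory of the $d$th symmetric power. A marked point of $P$ with $\ell$ preimages carries the twisted sector $V_1^{\otimes\ell}$. Axiom (S1) combines genus zero splitting with multiplicativity, and (S2) and (S3) are the unit and metric axioms. Axiom (S4) is compatibility with $\operatorname{Sym}^a\operatorname{Sym}^b\to\operatorname{Sym}^{ab}$ when the intermediate curve is rational.

The stacks of stable curves and of admissible covers are proper. Hence a stable curve or a cover over the function field of a variety extends to a family over a smooth projective alteration of a compactification. Isomorphisms of stable curves extend over a normal base, so $\sigma$ extends too. We use these facts without further comment.

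\section{Stabilization and rational components}

Fix a symmetric theory $\omega$.

\subsection{The class of a function}

Let $(C,D,\sigma)$ be a vertex, stable or not, and let $f$ be a nonconstant rational function on $C/\sigma$. Choose a finite set $\Sigma\subset\PP^1$ with at least three points, containing $f(D)$ and the branch values of $f:C\to\PP^1$. Marking $\Sigma$ makes $f$ a cover. Insert $\one$ at the orbits in $f^{-1}(\Sigma)\setminus D$ to get
\[
\omega(C;f)\in A(K)\otimes V(D)^*.
\]
By (S2), this does not depend on $\Sigma$.

\begin{lemma}\label{l:basic}
\leavevmode
\begin{itemize}
\item[(a)] Inserting $\one$ at a marked orbit in $\omega(C;f)$ has the same effect as erasing that orbit from $D$.
\item[(b)] For every nonconstant $h\in K(z)$, we have $\omega(C;h\circ f)=\omega(C;f)$.
\item[(c)] If $C$ has quotient genus zero, then $\omega(C;f)$ is independent of $f$.
\end{itemize}
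\end{lemma}

\begin{proof}
Part (a) holds by definition. For (b), choose $\Sigma$ for $h\circ f$, use $h^{-1}(\Sigma)$ for $f$, and apply (S4). In (c), every $f$ is a rational function of one coordinate on $C/\sigma$.
\end{proof}

\subsection{Contracting rational components}

In the equivariant case, let $N_r$ consist of $r$ copies of $\PP^1$, permuted cyclically, with $\sigma^r(z)=1/z$. Mark $0$ and $\infty$ on each copy; these points form one orbit of length $2r$. This vertex is defined over $\CC$ and has quotient genus zero. Its class is therefore $\eta_{2r}(\theta_r,-)$ for a unique $\theta_r\in V_{2r}$. We extend the contraction $\langle\,\cdot\,\rangle$ to all curves by inserting $\theta_r$ at each orbit of $r$ flipped nodes.

Every stable curve is a stabilization of a stable curve without flipped nodes. Indeed, replace each flipped orbit by a copy of $N_r$, and mark the points $\pm1$ on the new components.

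\begin{lemma}\label{l:stab}
Let $C'$ be a stable curve without flipped nodes. Suppose that forgetting some marked orbits and stabilizing gives $C$. Choose a nonconstant invariant function $f_v$ on each vertex of $C'$, and identify the vertices of $C$ with those of $C'$ that survive. Then
\[
\con{\bigotimes_{v\text{ of }C'}\omega(C'_v;f_v)}(-,\one)
=\con{\bigotimes_{v\text{ of }C}\omega(C_v;f_v)}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:basic}(a), we can erase the forgotten marked points on the left. We then remove the unstable vertices one at a time. Their components are rational, so their functions are irrelevant by Lemma~\ref{l:basic}(c). Let $r$ be the number of components of such a vertex.

Suppose first that each component has one special point. It is a node. An automorphism of $\PP^1$ of finite order has at least two fixed points, so the vertex is a cylinder with only its first orbit marked. By (S3), its class is $\eta_r(-,\one)$. Contraction inserts $\one$ at the opposite branches, which we erase. Repeating this removes all rational tails and creates no flipped nodes.

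Each remaining unstable component has two special points. If the special points of its vertex form two orbits, the vertex is a cylinder with the third orbit erased. Its class is $\eta_r$, so it can be removed without changing the contraction. Again no flipped nodes arise.

In the remaining case the special points form one orbit. Then $\sigma^r$ exchanges two points of $\PP^1$, so the vertex is $N_r$. The opposite branches lie on a surviving vertex, since otherwise a whole connected component would be contracted. Contraction inserts $\theta_r$ at these branches, and stabilization joins them into an orbit of $r$ flipped nodes. This agrees with the right side.
\end{proof}

\section{Main Theorem}

If $\Omega$ is a field theory, then \eqref{e:sym} defines a symmetric theory. Axioms (S1)--(S3) follow from (F1)--(F3), and the two covers in (S4) have the same marked source.

\begin{theorem}\label{t:main}
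For either choice of $A$, in both the plain and the equivariant case, every symmetric theory $\omega$ arises by \eqref{e:sym} from a unique field theory $\Omega$.
\end{theorem}

The proof rests on one proposition, proved in \S\S\ref{ss:grass}--\ref{ss:pencils}.

\begin{proposition}\label{p:indep}
For every vertex $C$, the class $\omega(C;f)$ is independent of $f$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $\omega(C)$ for the class in Proposition~\ref{p:indep}. For any stable curve, set
\begin{equation}\label{e:def}
\Omega(C)=\con{\bigotimes_v\omega(C_v)}.
\end{equation}
Axiom (F1) is immediate. Axiom (S1) gives \eqref{e:sym}, and then (S3) gives (F3). For (F2), choose a stable curve $C''$ without flipped nodes that stabilizes to $C'$. It also stabilizes to $C$, and we apply Lemma~\ref{l:stab} to both stabilizations.

We must check \eqref{e:family}. Given a family over $B$, choose a smooth projective alteration $B'\to B$ over which the branches at the nodes of the generic fiber are sections. Normalizing along these nodes gives stable families $\cC_v\to B'$ whose generic fibers are vertices. Choose a nonconstant invariant function on each generic fiber. After a further alteration it extends to a family of covers whose source stabilizes to $\cC_v$.

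Let $y_v$ be the class of this family of covers, with $\one$ inserted at the new marked orbits. By \eqref{e:sym} and (F2), we have $b^*y_v=\Omega(\cC_{v,b})$ at every point $b$ of $B'$. The contraction \eqref{e:def} for $C_b$ can be done in two stages: first at the nodes of the curves $\cC_{v,b}$, and then at the nodes coming from the generic fiber. Hence $y=\langle\bigotimes y_v\rangle$ satisfies $b^*y=\Omega(C_b)$. By Lemma~\ref{l:descent}, it descends to the required class on $B$.

For uniqueness, \eqref{e:sym} and (F2) determine $\Omega$ on stable vertices. Then (F1) determines it on curves without flipped nodes, and (F2) on all stable curves.
\end{proof}

\begin{corollary}\label{c:univ}
Let $\omega$ be a plain symmetric theory. For each stable $(g,n)$, choose a family of covers over a smooth projective variety $Z$, with $n$ distinguished marked points on the source, such that stabilization gives a generically finite surjection $s:Z\to\Mb_{g,n}$. Then the classes
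\[
\Omega_{g,n}=\frac{1}{\deg s}\,s_*\,\omega_Z(-,\one)
\]
are independent of all choices and form a CohFT with unit. In particular their correlators satisfy the equation attached to every tautological relation, including those of Getzler \cite{Get} and Pixton \cite{PPZ}.
\end{corollary}

\begin{proof}
Theorem~\ref{t:main} and (F2) give $\omega_Z(-,\one)=s^*\Omega_{g,n}$.
\end{proof}

By Riemann--Roch, covers of degree at most $g+1$ can be used here, as in \cite{Cos}.

\begin{corollary}
In the plain case with $A=H^*$ and $\Lambda=\CC$, fix a semisimple Frobenius algebra $(V,\eta,\one)$. Consider the symmetric theories whose value on the identity cover of the three-pointed line is $\eta(uv,w)$. They are in bijection with the series
\[
R(z)\in\mathrm{id}+z\operatorname{End}(V)[[z]],\qquad R(z)R^*(-z)=\mathrm{id}.
\]
\end{corollary}

\begin{proof}
Teleman's theorem says that this group acts simply transitively on the CohFTs with unit having a given semisimple Frobenius algebra \cite{Tel,Pan}. Apply Theorem~\ref{t:main}.
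\end{proof}

\subsection{Descending to a Grassmannian}\label{ss:grass}

We prove Proposition~\ref{p:indep} by induction on the quotient genus $g$, for all fields at once. The case $g=0$ is Lemma~\ref{l:basic}(c). Let $g\geq1$, and fix two functions $f_1,f_2$ on $C/\sigma$ and an integer $j\geq0$. We compare the components of $\omega(C;f_1)$ and $\omega(C;f_2)$ of degree $j$ in $A(K)$.

By Lemma~\ref{l:basic}(a), we may add a marked orbit, so that $D\neq\varnothing$ and $C$ is stable. Choose a stable family $\cC\to B$ over a smooth projective variety, with marked sections, whose fiber at a dominant point $b_0\in B(K)$ is $C$.

The quotient $\cC/\sigma$ is a family of connected nodal curves of genus $g$, and its formation commutes with base change in characteristic zero. Mark it by the image $q$ of one section, and let $Y\to B$ be its stabilization. Let $B^\circ\subset B$ be the dense open set over which $Y$ is smooth. The vertices of $\cC_b$ correspond to the irreducible components of $\cC_b/\sigma$. Therefore:
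\begin{itemize}
\item if $b\notin B^\circ$, every vertex of $\cC_b$ has quotient genus less than $g$;
\item if $b\in B^\circ$, one vertex has quotient $Y_b$, and the others have quotient genus zero.
\end{itemize}

Choose an integer $k$ with
\[
k\geq 2g-1,\qquad k\geq g+j+1,\qquad 2k\geq g+\deg f_i\quad(i=1,2).
\]
The spaces $H^0(Y_b,\OO(kq))$ and $H^0(Y_b,\OO(2kq))$ form vector bundles $U_1$ and $U$ on $B^\circ$, and $\operatorname{rank}U_1\geq j+2$. After blowing up $B$ outside $B^\circ$, we may assume that both extend to vector bundles on $B$. Any extensions will do. Let
\[
Q=\Gr(2,U)\longrightarrow B
\]
be the bundle of planes in $U$, with tautological subbundle $S$.

For a field-valued point $w$ of $Q$ over $b$, define
\[
\Phi(w)=\con{\bigotimes_{v\text{ of }\cC_b}\omega(\cC_{b,v};f_v)}.
\]
On a vertex of quotient genus less than $g$, the function $f_v$ is arbitrary. If $b\in B^\circ$, we use $f_v=t/s$ on the remaining vertex, where $s,t$ is a basis of $w$. By induction and Lemma~\ref{l:basic}(b), $\Phi(w)$ is well defined.

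\begin{lemma}\label{l:grass}
There is a class $x\in A(Q)\otimes V(D)^*$ with $w^*x=\Phi(w)$ for all $w$.
\end{lemma}

\begin{proof}
The function $t/s$ defines a cover at the geometric generic point of $Q$. Extend it to a family of covers over a smooth projective alteration $\pi:Z\to Q$. Its source stabilizes to the pullback of $\cC$. Put $y=\omega_Z(-,\one)$.

Let $z$ be a point of $Z$ over $w$ and $b$. By (S1) and Lemma~\ref{l:stab},
\[
z^*y=\con{\bigotimes_{v\text{ of }\cC_b}\omega(\cC_{b,v};f_{z,v})},
\]
where $f_{z,v}$ is the restriction of the cover at $z$ to the vertex $v$. We claim that this equals $\Phi(w)$. Lemma~\ref{l:descent} then finishes the proof. The claim is clear if $b\notin B^\circ$. If $b\in B^\circ$, let $v$ be the vertex with quotient $Y_b$. We must show that $f_{z,v}$ is the ratio of a basis of $w$, which can be checked after extending the field.

Take a complete discrete valuation ring $R$ with algebraically closed residue field, and a map $\Spec R\to Z$ sending the generic point to the generic point and the closed point to the point underlying $z$. Let $P_v$ be the component of the special target that lies under $v$. Choose three marked points whose images under the contraction onto $P_v$ are distinct. They define a map from the target family to $\PP^1_R$ which is an isomorphism on the generic fiber and on $P_v$.

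Let $F$ be the composite of the cover with this map. It is $\sigma$-invariant, so it is a rational function on $Y_R$. Its restriction to $v$ is the nonconstant function $f_{z,v}$. Hence $F$ is a unit at the generic point of the special fiber of $Y_R$, with reduction $f_{z,v}$.

The generic plane has a basis of the form $u,uF$. Scale $u$ by a power of the uniformizer so that it has order zero along the special fiber. Both $u$ and $uF$ then lie in $H^0(Y_R,\OO(2kq))=U\otimes R$. Their reductions $\bar u$ and $\bar u f_{z,v}$ are linearly independent, so they span the limit plane $w$.
\end{proof}

\subsection{Comparing two pencils}\label{ss:pencils}

Evaluate $x$ on a basis vector of $V(D)$, apply a $\QQ$-linear functional on $\Lambda$, and take the component of degree $j$. It suffices to treat each class obtained this way, and we denote it again by $x\in A^j(Q)$. The Grassmann bundle formula gives a unique expansion
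\[
x=\sum_\lambda y_\lambda\,s_\lambda(S^\vee),\qquad y_\lambda\in A(B).
\]
Here $s_\lambda$ is a Schur polynomial in the two Chern roots, and $|\lambda|\leq j$.

\begin{lemma}\label{l:boundary}
Let $\lambda\neq\varnothing$. On any smooth projective variety mapping to $B$, the class $y_\lambda$ annihilates every algebraic cycle supported over $B\setminus B^\circ$.
\end{lemma}

\begin{proof}
Let $B'$ be a smooth projective variety mapping into $B\setminus B^\circ$. At the generic point of $Q\times_BB'$, all the functions in the definition of $\Phi$ can be chosen over the algebraic closure of $\CC(B')$. So, after an alteration of $B'$, the pullback of $x$ to $Q\times_BB'$ comes from $B'$. By uniqueness of the expansion, $y_\lambda$ pulls back to zero on $B'$. Apply this to resolutions of the components of the cycle, and use the projection formula.
\end{proof}

\begin{lemma}\label{l:const}
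We have $y_\lambda=0$ for every $\lambda\neq\varnothing$.
\end{lemma}

\begin{proof}
Consider the symmetric polynomial
\[
p(a,a')=\sum_\lambda y_\lambda\,s_\lambda(a,a')\in A(B)[a,a'],
\]
of degree at most $j$. Let $T=\PP(U_1)\times_B\PP(U_1)$ parametrize pairs of lines $([s],[t])$, with hyperplane classes $\xi$ and $\xi'$. The diagonal $\Delta\subset T$ has codimension at least $j+1$. Let $T^\circ$ be the part of $T\setminus\Delta$ lying over $B^\circ$.

On $T^\circ$ the function $t/s$ is nonconstant. We therefore have two morphisms from $T^\circ$ to $Q$,
\[
\alpha(s,t)=\langle s^2,st\rangle,\qquad \beta(s,t)=\langle s^2,t^2\rangle.
\]
The bundles $\alpha^*S^\vee$ and $\beta^*S^\vee$ are sums of line bundles, with Chern roots $(2\xi,\xi+\xi')$ and $(2\xi,2\xi')$. Choose a smooth projective modification $\rho:\widetilde T\to T$, an isomorphism over $T^\circ$, on which $\alpha$ and $\beta$ extend.

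At the generic point of $\widetilde T$ the two pencils define the functions $t/s$ and $(t/s)^2$. Lemmas~\ref{l:basic}(b) and~\ref{l:grass} give
\begin{equation}\label{e:square}
\alpha^*x=\beta^*x\qquad\text{in }A(\widetilde T).
\end{equation}

For $\lambda\neq\varnothing$, excision shows that $s_\lambda(\alpha^*S^\vee)-\rho^*s_\lambda(2\xi,\xi+\xi')$ is the sum of a cycle over $B\setminus B^\circ$ and a cycle over $\Delta$. Multiply by $y_\lambda$ and apply $\rho_*$. The first cycle contributes zero by Lemma~\ref{l:boundary}. The second contributes a class of degree $j$ pushed forward from $\Delta$, which is zero because $\operatorname{codim}\Delta>j$. Thus $\rho_*\alpha^*x=p(2\xi,\xi+\xi')$. The same argument applies to $\beta$, so \eqref{e:square} yields
\[
p(2\xi,\xi+\xi')=p(2\xi,2\xi')\qquad\text{in }A(T).
\]

The monomials of degree at most $j$ in $\xi,\xi'$ are linearly independent over $A(B)$. This is therefore an identity of polynomials. With $a=2\xi$ and $c=\xi'-\xi$, it reads
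\[
p(a,a+c)=p(a,a+2c).
\]
For $i>0$, the coefficient of $c^i$ on the left equals $2^i$ times itself, so it vanishes. Hence $p$ is independent of its second variable. Being symmetric, it is constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:indep}]
Let $E_i$ be the divisor of poles of $f_i$ on $Y_{b_0}=C/\sigma$. Since $2k-\deg E_i\geq g$, there is a nonzero section $u_i$ of $\OO(2kq-E_i)$. The plane $w_i=\langle u_i,u_if_i\rangle$ is a point of $Q(K)$ over $b_0$, and $\Phi(w_i)=\omega(C;f_i)$. By Lemma~\ref{l:const},
\[
w_1^*x=b_0^*y_\varnothing=w_2^*x.
\]
So $\omega(C;f_1)$ and $\omega(C;f_2)$ agree in degree $j$. As $j$ was arbitrary, the induction is complete.
\end{proof}

\begin{remark}
Each step uses finitely many symmetric powers, with a bound independent of the number of marked points. In the plain case, if $\deg f_i\leq e$ and $e\geq4g+2j$, we can take $2k\leq e+g+1$. Iterating over the genus, the comparison of $f_1$ and $f_2$ in degrees up to $j$ involves only covers of degree at most $e+g(g+3)/2$.
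\end{remark}

\begin{remark}\label{r:obs}
Outside quotient genus zero, (S4) was used only in \eqref{e:square}, with $h(z)=z^2$. Suppose (S4) is assumed only in quotient genus zero, and Proposition~\ref{p:indep} holds below genus $g$. The pencils $\langle s^2,st\rangle$ and $\langle st,t^2\rangle$ define the same function, so the argument above still gives $p(a,a+c)=p(a+c,a+2c)$. Hence $p$ is a polynomial in $(a-a')^2$. In other words, $x$ is a polynomial in $4c_2(S)-c_1(S)^2$ with coefficients from $B$.
\end{remark}

\section{Genus two example}\label{s:ex}

We show that the obstruction in Remark~\ref{r:obs} occurs. The construction adapts the use of classes vanishing on the boundary by Pandharipande--Zvonkine \cite{PZ}. Work in the plain case, and let $V=H^*(E,\QQ)$ for an elliptic curve $E$, with the Poincar\'e pairing and point class $\mathrm{pt}$. Fix a smooth curve $C_0$ of genus two.

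Consider a family of covers over $B$ whose sources are connected of arithmetic genus two. Let $B^\circ$ be the open set where the source has a smooth component of genus two. Over $B^\circ$, contract the target onto the component under that one. This gives a $\PP^1$-bundle: locally it is defined by three marked points that stay distinct on that component. Let $c$ be the second Chern class of its rank three bundle of vertical vector fields.

The refined pullback of the point $[C_0]\in\Mb_2$ is supported on a closed subset of $B$ contained in $B^\circ$. Cap it with $c$ and push forward to $B$. The result commutes with pullback, so it defines a class $\epsilon(f)$ of codimension five.

For a cover with connected source of arithmetic genus $g$, put
\[
\omega(f)(v_1,\dots,v_n)=
\begin{cases}
\int_E v_1\cdots v_n & g=0,\\
\epsilon(f)\int_E\mathrm{pt}\cdot v_1\cdots v_n & g=2,\\
0&\text{otherwise}.
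\end{cases}
\]
Extend $\omega$ multiplicatively to disconnected sources.

\begin{proposition}
This class satisfies \textup{(S1)--(S3)}, and it satisfies \textup{(S4)} for rational $C$. It does not come from a field theory.
\end{proposition}

\begin{proof}
Marking another fiber does not change the $\PP^1$-bundle, so (S2) holds. Axiom (S3) and the rational case of (S4) are clear.

For (S1), take a connected source. The right side vanishes unless every vertex has genus zero or two. In that case, suppose $m$ vertices have genus two and the dual graph has first Betti number $\ell$. Contraction in the Frobenius algebra $V$ gives
\[
\prod_{g(v)=2}\epsilon(f_v)\cdot\int_E\big(\chi(E)\,\mathrm{pt}\big)^{\ell}\,\mathrm{pt}^{m}\,v_1\cdots v_n .
\]
Since $\chi(E)=0$ and $\mathrm{pt}^2=0$, this vanishes unless $\ell=0$ and $m\leq1$. If $\ell=m=0$, it equals $\omega(f)$. If $\ell=0$ and $m=1$, it equals $\omega(f)$ because $\epsilon(f)=\epsilon(f_v)$. In all other cases $\omega(f)=0$ as well, since $\epsilon$ vanishes on families lying over the boundary of $\Mb_2$.

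Now carry out the construction of $Z\to Q\to B$ in \S\ref{ss:grass}, with $B\to\Mb_{2,1}$ surjective. Over $B^\circ$, the $\PP^1$-bundle of the covers on $Z$ is generically $\PP(S)$. The valuation argument in Lemma~\ref{l:grass} extends this isomorphism in codimension one. It then extends everywhere, because $Z$ is smooth and $\mathrm{PGL}_2$ is affine. So $\omega_Z(\one,\dots,\one)$ is the pullback of
\[
[C_0]\cdot\big(4c_2(S)-c_1(S)^2\big)=[C_0]\cdot\big(3s_{1,1}(S^\vee)-s_2(S^\vee)\big).
\]
This class has codimension five, and it is nonzero by the Grassmann bundle formula. If $\omega$ came from a field theory, (F2) would make it a pullback from $\Mb_2$, which has dimension three.
\end{proof}

\end{document}
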